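# A short proof of the Földes–Herzog theorem on stochastic characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Földes and Herzog showed that the stochastic solution of a hypoelliptic Dirichlet–Poisson problem, on a possibly unbounded domain, is smooth in the interior and attains its boundary data at regular points. We give a short proof under weaker hypotheses. The weak equation follows from two exact identities at a single random time and an elementary energy inequality. We use no transition densities, no backward Kolmogorov equation, and no differentiability with respect to the starting point.

## 1. The theorem

Let $U\subset\mathcal X\subset\mathbb R^d$ be open sets with $\overline U\subset\mathcal X$. Let $b:\mathcal X\to\mathbb R^d$ and $\sigma:\mathcal X\to\mathbb R^{d\times r}$ be smooth. Assume that the solution of
$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t$$
does not explode in $\mathcal X$, and write $P_x$ for its law when $X_0=x$. Its generator is
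$$L=b\cdot\nabla+\tfrac12\operatorname{tr}(\sigma\sigma^{T}\nabla^2)=V_0+\tfrac12\sum_{j=1}^rV_j^2 .$$
Here $V_1,\dots,V_r$ are the columns of $\sigma$, viewed as vector fields, and the identity defines the vector field $V_0$. We write $L^*$ for the formal adjoint. Hörmander's condition is:

**(H)** The fields $V_0,\dots,V_r$ and their iterated Lie brackets span $\mathbb R^d$ at every point of $U$.

Let $\tau$ be the exit time from $U$. For Borel functions $f:U\to\mathbb R$ and $g:\partial U\to\mathbb R$, put
$$\Phi=\int_0^\tau f(X_t)\,dt+g(X_\tau)\mathbf 1_{\{\tau<\infty\}},\qquad u(x)=E_x\Phi\quad(x\in U).$$
We say that $u(x)$ is *defined* if the time integral converges absolutely $P_x$-a.s. and $E_x|\Phi|<\infty$. As in [4], a point $z\in\partial U$ is *regular* if $\inf\{t\ge0:X_t\notin\overline U\}=0$ holds $P_z$-a.s.

**Theorem.**

**(a) Weak equation.** Suppose that $u$ is defined on $U$, and that $u$ and $f$ are locally bounded on $U$. Then $Lu=-f$ on $U$ in the sense of distributions.

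**(b) Smoothness.** If in addition (H) holds and $f\in C^\infty(U)$, then $u\in C^\infty(U)$ and $Lu=-f$ classically.

**(c) Boundary values.** Let $z\in\partial U$ be regular, let $f$ be bounded near $z$, and let $g$ be continuous at $z$. Suppose that the laws of $\Phi$ under $P_x$, for $x\in U$ near $z$, are uniformly integrable. Then $u(x)\to g(z)$ as $x\to z$ in $U$.

**(d) Uniqueness.** Let $U$ be bounded. Suppose that $P_x(\tau<\infty)=1$ and $E_x\int_0^\tau|f(X_t)|\,dt<\infty$ for all $x\in U$. If $w\in C^2(U)$ satisfies $Lw=-f$ and has limit $g(z)$ at every $z\in\partial U$, then $w=u$.

This contains the main results of Földes and Herzog [4, Section 6], which we number as in the arXiv source.

- Their Theorem 6.1 is (a) and (b) with $g=0$, $f$ continuous, and $E_x\int_0^\tau|f(X_t)|\,dt$ locally bounded.
- Their Theorem 6.2 is (b) with $f=0$ and $g$ continuous.
- Their Theorems 6.4 and 6.8 follow from (c), with $f=0$ and with $g=0$ respectively.
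- Their Corollary 6.9 combines these hypotheses at all boundary points. It concludes that $u$ is a classical solution of the boundary value problem, and the only one if $U$ is bounded. This follows from (b)–(d), since a sum of two uniformly integrable families is uniformly integrable.

Their interior results assume the parabolic Hörmander condition, in which $V_0$ itself is left out of the spanning list. That condition implies (H). It is tacit in their Corollary 6.9, which needs some such hypothesis: for $L=\frac12\partial_1^2$ on the unit disc, with $f=0$ and $g=|x_2|$, one gets $u=|x_2|$.

## 2. Earlier proofs and what is new

Stochastic solutions of degenerate boundary value problems were studied by Stroock and Varadhan [10]. The hypoelliptic problem with non-characteristic boundary was treated analytically by Bony [2] and by stochastic calculus by Cattiaux [3].

Given Hörmander's theorem, the main difficulty is (a). The function $u$ is at first only measurable, so Itô's formula does not apply to it. The three closest treatments all start from a regularity property of the transition function.

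- **Földes and Herzog [4]** prove that the killed process has a smooth density satisfying both Kolmogorov equations. This uses approximating SDEs, $C^2$ dependence on the starting point, and mollification. They then treat exit times, the Poisson problem and the Dirichlet problem in turn, each by further approximation.
- **Peskir [9]** gives the most direct earlier route that we know. His weak equation needs no bracket condition, but assumes that the transition operators map $C_c^\infty$ into $C^2$. For a degenerate SDE this input is itself a theorem, usually proved by differentiating the solution twice in its starting point.
- **Karrila and Viitasaari [6]** slow the process down so that it stays in a bounded set. Under a bracket condition, they use the smooth densities of the slowed process and their Kolmogorov equations, and then remove the cutoffs by limiting arguments.

Our contribution is a proof that needs no such regularity input. On a ball we construct a function $q>0$ and a probability kernel $R$ such that
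$$R(\psi-qL\psi)=\psi\quad\text{for smooth }\psi,\qquad\qquad R(u+qf)=u .$$
The first identity says that $R$ is a left inverse of $1-qL$. An energy inequality shows that $1-qL$ has dense range, so $R$ is also a right inverse in the sense of distributions. Applying $1-qL$ to the second identity then gives $Lu=-f$. This handles the Dirichlet and Poisson parts together, without approximating the process, the domain or the data.

The hypotheses are also weaker than in [4]. Condition (H) replaces the parabolic condition, and Borel data are allowed in (a). Parts (a)–(c) do not need $\tau<\infty$, and (c) does not need the confinement condition called (CE) in [4].

The ingredients have precedents. The kernel $R$ is the resolvent of a slowed process, and localising by slowing down is the idea of [6]. Inequality (3) below is the classical energy estimate of Oleinik; see [8]. Negative Sobolev norms are a familiar tool for uniqueness in forward equations; see, for example, [1]. The arguments for (c) and (d) are the classical ones.

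### Tools

We use pathwise uniqueness, the strong Markov property (with $x\mapsto P_x$ Borel), and Dynkin's formula; see [7, Chapters 5 and 7]. The last states that
$$E_x\psi(X_S)=\psi(x)+E_x\int_0^SL\psi(X_t)\,dt \tag{1}$$
if $\psi\in C^2(U)$ and $S$ is a bounded stopping time up to which $X$ stays in a fixed compact subset of $U$.

For (b) only, we use the following result, as the earlier proofs do.

**Hörmander's theorem** [5, Theorem 1.1]. *Suppose that smooth real vector fields $Y_0,\dots,Y_r$ and their iterated brackets span $\mathbb R^d$ at every point of an open set, and let $c$ be smooth there. If $v$ is a distribution on that set and $(Y_0+\frac12\sum_{j\ge1}Y_j^2+c)v$ is smooth, then $v$ is given by a smooth function.*

Under (H) this applies to $L$. It also applies to $L^*$ plus any smooth function. Indeed, $L^*$ has the stated form with $Y_j=V_j$ for $j\geq1$ and $Y_0=-V_0+\sum_{j\ge1}(\operatorname{div}V_j)V_j$. These fields and their brackets have the same pointwise span as those in (H).

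## 3. A dense range lemma

**Lemma.** *Let $A=Z_0+\frac12\sum_{j=1}^rZ_j^2$, where the $Z_j$ are smooth, real, compactly supported vector fields on $\mathbb R^d$. There is $\varepsilon>0$ such that the only finite signed measure $\nu$ with*
$$\int(\psi-\varepsilon A\psi)\,d\nu=0\qquad\text{for all }\psi\in C_c^\infty(\mathbb R^d)$$
*is $\nu=0$.*

*Proof.* Fix an integer $k>2+d/2$. Give the real Sobolev space $H^k(\mathbb R^d)$ the inner product
$$\langle v,w\rangle=\sum_{|\alpha|\le k}\int\partial^\alpha v\,\partial^\alpha w\,dx$$
and its norm $\|\cdot\|$. Let $Z$ be one of the $Z_j$. For $|\alpha|\le k$, the commutator $[\partial^\alpha,Z]$ has order at most $k$ and bounded coefficients. Also,
$$\int Z(\partial^\alpha v\,\partial^\alpha w)\,dx=-\int(\operatorname{div}Z)\,\partial^\alpha v\,\partial^\alpha w\,dx.$$
Hence
$$\langle Zv,w\rangle+\langle v,Zw\rangle\le C\|v\|\,\|w\|\qquad(v,w\in H^{k+1}). \tag{2}$$
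For $w\in H^{k+2}$, take $v=w$ and then $v=Z_jw$ in (2). This gives
$$\langle Z_0w,w\rangle\le\tfrac C2\|w\|^2,\qquad
\langle Z_j^2w,w\rangle\le C\|Z_jw\|\,\|w\|-\|Z_jw\|^2\le\tfrac{C^2}4\|w\|^2 .$$
So there is a constant $M$ with
$$\langle Aw,w\rangle\le M\|w\|^2\qquad(w\in H^{k+2}). \tag{3}$$
Choose $\varepsilon>0$ with $\varepsilon M<1$.

Given $\nu$, define a real function $w$ by its Fourier transform,
$$\hat w(\xi)=\hat\nu(\xi)\Big/\sum_{|\alpha|\le k}\xi^{2\alpha}.$$
Since $\hat\nu$ is bounded and $k>2+d/2$, we have $w\in H^{k+2}$. By construction, $\int\psi\,d\nu=\langle\psi,w\rangle$ for every test function $\psi$.

The hypothesis therefore reads $\langle\psi-\varepsilon A\psi,w\rangle=0$. By density this holds for all $\psi\in H^{k+2}$. Taking $\psi=w$ and using (3) gives $\|w\|^2\le\varepsilon M\|w\|^2$. Thus $w=0$, and so $\nu=0$. ∎

## 4. The interior equation

### Proof of (a)

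The claim is local, so fix an open ball $B$ with $\overline B\subset U$. Choose $\chi\in C^\infty(\mathbb R^d)$ that is positive on $B$ and zero elsewhere. The operator $A=\chi^2L$ has the form required by the Lemma, with
$$Z_j=\chi V_j\quad(j\ge1),\qquad Z_0=\chi^2V_0-\tfrac12\sum_{j\ge1}\chi\,(V_j\chi)\,V_j .$$
Take $\varepsilon$ from the Lemma and set $q=\varepsilon\chi^2$.

**Step 1: stop at rate $1/q$.** Start $X$ at $x\in B$, and let $\zeta$ be its exit time from $B$. Put $\Gamma_t=\int_0^t ds/q(X_s)$ for $t<\zeta$, and $\Gamma_t=\infty$ for $t\ge\zeta$. Let $\theta$ be an exponential variable of mean one, independent of $X$. For bounded Borel $h$ on $\overline B$, define
$$T=\inf\{t:\Gamma_t\ge\theta\},\qquad Rh(x)=E_xh(X_T).$$
We have $T\le\zeta$ and $T\le\theta\max q$. So $T$ is integrable, and for each fixed value of $\theta$ it is a bounded stopping time.

Given the path $X$, the probability that $T>t$ is $e^{-\Gamma_t}$. Thus $T$ has conditional density $e^{-\Gamma_t}/q(X_t)$ on $[0,\zeta)$. Any remaining mass sits at $\zeta$, where $q(X_\zeta)=0$. Therefore
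$$E_x\int_0^Th(X_t)\,dt=E_x\int_0^\zeta h(X_t)e^{-\Gamma_t}\,dt=R(qh)(x). \tag{4}$$

**Step 2: the two identities.** Apply (1) at $T$ for fixed $\theta$, average over $\theta$, and use (4). The result is
$$R(\psi-qL\psi)=\psi\quad\text{on }B,\qquad\text{for all }\psi\in C^2(U). \tag{5}$$
Since $T<\tau$, the variable $\Phi$ equals $\int_0^Tf(X_t)\,dt$ plus the same functional $\Phi$ of the path $X_{T+\cdot}$. Both $u$ and $f$ are bounded on $\overline B$. The strong Markov property gives
$$u(x)=E_x\int_0^Tf(X_t)\,dt+E_xu(X_T).$$
By (4), this says
$$R(u+qf)=u\quad\text{on }B. \tag{6}$$

**Step 3: compare them.** Fix $\eta\in C_c^\infty(B)$. Since $R$ is a probability kernel, the formula
$$\int h\,d\nu=\int_B\Big(Rh\cdot L^*\eta+\frac{h-Rh}{q}\,\eta\Big)\,dx$$
defines a finite signed measure $\nu$ on $\overline B$.

Take $h=\psi-qL\psi=\psi-\varepsilon A\psi$ with $\psi\in C_c^\infty(\mathbb R^d)$. By (5), the right side is $\int(\psi L^*\eta-\eta L\psi)\,dx=0$. The Lemma now gives $\nu=0$.

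Take $h=u+qf$. By (6),
$$0=\int h\,d\nu=\int_B(u\,L^*\eta+f\eta)\,dx .$$
This proves (a). ∎

### Proof of (b)

By (a) and Hörmander's theorem, $u$ agrees almost everywhere with some $\tilde u\in C^\infty(U)$ satisfying $L\tilde u=-f$. It remains to show that $v=u-\tilde u$ vanishes at *every* point.

Fix $x\in B$, with $B$ as above, and let $\rho=R(x,\cdot)$. Subtracting (5) for $\psi=\tilde u$ from (6) gives $v(x)=\int v\,d\rho$. We read three facts about $\rho$ from (5).

1. *It is absolutely continuous on $B\setminus\{x\}$.* On that set, (5) says that $(L^*-1/q)(q\rho)=0$. Hörmander's theorem applies.

2. *It gives no mass to $\partial B$.* For $\psi_n=e^{-n\chi}$ we have $|qL\psi_n|\le K(n\chi)^2e^{-n\chi}$, with $K$ independent of $n\ge1$. So $\psi_n-qL\psi_n\to\mathbf 1_{\partial B}$ pointwise and boundedly on $\overline B$. By (5), $\rho(\partial B)=\lim_n\psi_n(x)=0$.

3. *It is not $\delta_x$.* Otherwise (5) gives $L\psi(x)=0$ for all $\psi$, so $b(x)=0$ and $\sigma(x)=0$. Then all the $V_j$, and hence all their brackets, vanish at $x$. This contradicts (H).

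Since $v=0$ almost everywhere, facts 1 and 2 give $v(x)=\rho(\{x\})\,v(x)$. Fact 3 then gives $v(x)=0$. ∎

## 5. Boundary values and uniqueness

### Proof of (c)

Let $D$ be the open ball of radius $\delta<1$ about $z$, with $\delta$ so small that $\overline D\subset\mathcal X$. Define
$$G=\big\{\omega\in C([0,1];\mathbb R^d):\ \text{for some }t<\delta,\ \ \omega([0,t])\subset D\ \text{ and }\ \omega(t)\notin\overline U\big\}.$$
This set is open in the uniform topology, because the same $t$ works for all nearby paths. Regularity of $z$ and path continuity give $P_z(G)=1$.

Membership in $G$ depends only on the path up to its exit from $D$. In computing $P_x(G)$ we may therefore cut off $b$ and $\sigma$ outside $\overline D$ and assume that they are bounded and globally Lipschitz.

Drive the solutions $X^x$ and $X^z$ by the same Brownian motion, and put $\Delta(t)=E\sup_{s\le t}|X^x_s-X^z_s|^2$. The Cauchy–Schwarz and Doob inequalities and the Itô isometry give
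$$\Delta(t)\le3|x-z|^2+K\int_0^t\Delta(s)\,ds\qquad(t\le1).$$
By Gronwall's inequality, $\Delta(1)\to0$ as $x\to z$. Since $G$ is open, it follows that $P_x(G)\to1$.

A path in $G$ that starts in $U$ has $\tau<\delta$ and stays in $D$ up to time $\tau$. For such a path,
$$|\Phi-g(z)|\le\delta\sup_{U\cap D}|f|+\sup_{\partial U\cap D}|g-g(z)| .$$
The right side tends to $0$ with $\delta$. Hence $\Phi\to g(z)$ in $P_x$-probability as $x\to z$ in $U$. Uniform integrability gives $E_x\Phi\to g(z)$. ∎

### Proof of (d)

The function $w$ is bounded near each point of the compact set $\overline U$, so it is bounded. Fix $x\in U$ and let
$$S_n=n\wedge\inf\{t:\operatorname{dist}(X_t,U^c)\le1/n\}.$$
By (1),
$$w(x)=E_x\Big[w(X_{S_n})+\int_0^{S_n}f(X_t)\,dt\Big].$$
Almost surely $S_n<\tau$ and $S_n\uparrow\tau<\infty$, so $w(X_{S_n})\to g(X_\tau)$. Dominated convergence gives $w(x)=u(x)$. ∎

**Remark.** The smoothing property of the transition operators is now a consequence rather than an input. Under the parabolic Hörmander condition, the space-time process $s\mapsto(t-s,X_s)$ satisfies (H) on $(0,\infty)\times U$. Apply (b) to it with $f=0$, taking boundary data equal to a bounded Borel function $h$ on $\{0\}\times U$ and zero elsewhere. It follows that $E_x[h(X_t);\,t<\tau]$ is smooth on $(0,\infty)\times U$ and solves the backward Kolmogorov equation.
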